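\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Mod $p$ capacities and unions of cylinders]{Mod $p$ capacities of concave toric domains\\ and non-squeezing into unions of cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

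\begin{document}

\begin{abstract}
For every prime $p$, we compute $\bZ/p$-equivariant capacities of Ekeland--Hofer type on all concave toric domains. Letting $p\to\infty$ gives, in every dimension, a family of sharp non-squeezing theorems that interpolates between those for the ball and the cube. In particular, we determine when a four-dimensional ellipsoid embeds into the union of two coordinate cylinders of arbitrary areas, with or without stabilization. Neither the rational Gutt--Hutchings capacities nor the ECH capacities give the sharp obstruction.

We prove the same formula for the Gutt--Hutchings capacities over $\bF_p$ in dimension four, and for unions of cylinders in every dimension. This answers a question of \c{C}ineli, Ginzburg and G\"urel in these cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's non-squeezing theorem \cite{Gr} says that no symplectic embedding of a ball into a cylinder improves on the inclusion. A natural next target is a union of coordinate cylinders
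\[
N(a)=\{z\in\bC^n \mid \pi|z_i|^2<a_i\text{ for some }i\},\qquad a\in\bR^n_{\ge0}\setminus\{0\}.
\]
Every monotone toric domain is an intersection of such sets. Hence an obstruction for the targets $N(a)$ is an obstruction for all monotone targets.

Sharp obstructions are known for balls and cubes. Gutt and Hutchings \cite{GH} computed their capacities on convex and concave toric domains, and deduced that the inclusion of a ball or a cube is optimal. The result for cubes is closely related to the Lagrangian capacity of Cieliebak and Mohnke \cite{CM}. Both statements were extended to monotone targets in \cite{GHR,GPR,CH}. In dimension four, ECH capacities \cite{Hu} give sharp obstructions for certain ellipsoids and concave targets \cite{CCFHR}. However, these invariants do not decide when an ellipsoid embeds into the union of two cylinders of different areas; see Example \ref{eg:gap}.

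The capacities of \cite{GH} use rational coefficients. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} studied them over $\bF_p$ and found that ellipsoids satisfy
\begin{equation}\label{eq:trunc}
c_k^{GH}(X;\bF_p)=\min\{c_k^{GH}(X;\bQ),\ p\,c_1^{GH}(X;\bQ)\}.
\end{equation}
They asked for a computation on convex and concave toric domains, and how much of the behavior of ellipsoids persists \cite[Section 1.2.1]{CGG}. Deutsch \cite{De} proved \eqref{eq:trunc} for all convex toric domains. Thus prime fields give no new obstruction in that class, although he found new obstructions with coefficients in $\bZ/243$.

In this article we treat the concave case. There \eqref{eq:trunc} fails, and the failure gives new sharp obstructions.

\subsection{Main results}
Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. For a nonempty relatively open $\Omega\subsetneq\bR^n_{\ge0}$, put $X_\Omega=\mu^{-1}(\Omega)$ and $U=\bR^n_{\ge0}\setminus\Omega$. We call $X_\Omega$ \emph{monotone} if $U+\bR^n_{\ge0}\subset U$, and \emph{concave} if in addition $U$ is convex. We assume neither boundedness nor smoothness.

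\subsubsection{Results on embeddings}
For a real number $s\in[1,n]$ and $\zeta\in\bR^n_{\ge0}$, set
\[
W_s=\Big\{w\in[0,1]^n \Bigm| \sum_i w_i\le s\Big\},\qquad
\|\zeta\|_{(s)}=\max_{w\in W_s}\langle w,\zeta\rangle .
\]
For integer $s$ this is the Ky Fan norm, the sum of the $s$ largest coordinates. Define
\[
K_s(c)=\{z\in\bC^n\mid \|\mu(z)\|_{(s)}<c\}.
\]
Then $K_1(c)$ is a cube and $K_n(c)$ is a ball. In general, the moment region of $K_s(c)$ is the convex hull of those of the ball of capacity $c$ and the cube of capacity $c/s$.

\begin{Thm}[Section \ref{sec:app}]\label{thm:main}
Let $X_\Omega\subset\bC^n$ be monotone, $s\in[1,n]$, $c>0$ and $d\ge0$. Then $K_s(c)\times\bC^d$ embeds symplectically into $X_\Omega\times\bC^d$ if and only if $K_s(c)\subset X_\Omega$. In particular, it embeds into $N(a)\times\bC^d$ if and only if $c\le\|a\|_{(s)}$.
\end{Thm}

\begin{RMK}
The cases $s=1$ and $s=n$ are the theorems for cubes and balls recalled above. They imply the case of convex $\Omega$. The new content is for $1<s<n$ and non-convex $\Omega$.
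\end{RMK}

Write $E(b)=\{\sum_i\pi|z_i|^2/b_i<1\}$. The hypothesis of the next result always holds for $n=2$. So it solves the ellipsoid embedding problem for the union of two cylinders, together with all its stabilizations.

\begin{Coro}\label{cor:ell}
Let $n\ge2$, $0<b_1\le\dots\le b_n$ and $a_1\ge\dots\ge a_n$. Suppose that $a_2=\dots=a_n$ or that $b_1=\dots=b_{n-1}$. Then $E(b)\times\bC^d$ embeds symplectically into $N(a)\times\bC^d$ if and only if
\[
\frac{a_1}{b_1}+\dots+\frac{a_n}{b_n}\ge1 .
\]
\end{Coro}

The rational Gutt--Hutchings capacities of $N(a)$ depend only on $\max_i a_i$ and $\sum_i a_i$. We recover all the areas.

\begin{Coro}\label{cor:maj}
Let $a$ and $a'$ be ordered decreasingly. If $N(a)$ embeds symplectically into $N(a')$, then
\[
a_1+\dots+a_j\le a'_1+\dots+a'_j\qquad\text{for all } 1\le j\le n .
\]
In particular, $N(a)$ and $N(a')$ are symplectomorphic only if $a=a'$.
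\end{Coro}

\subsubsection{Results on capacities}
In Section \ref{sec:cap} we define capacities $c_{k,p}$ of subsets of $\bC^n$, for $k\ge1$ and $p$ prime. The construction is a variant of that of Ekeland and Hofer \cite{EH1,EH2}, with the circle replaced by its subgroup $C_p$ of order $p$. For a concave domain, put
\[
[\nu]=\inf_{\zeta\in U}\langle\nu,\zeta\rangle,\qquad
\Pi_{k,p}=\Big\{\nu\in[1,p]^n\Bigm| \sum_i\nu_i\le k+n-1\Big\}.
\]

\begin{Thm}[Sections \ref{sec:concave} and \ref{sec:monotone}]\label{thm:cap}
Let $p$ be a prime.
\begin{enumerate}
\item If $X_\Omega$ is concave, then for all $k\ge1$,
\[
c_{k,p}(X_\Omega)=\max_{\nu\in\Pi_{k,p}\cap\bZ^n}[\nu].
\]
\item If $X_\Omega$ is monotone, $s\in[1,n]$ and $r_s(\Omega)=\inf_{a\in U}\|a\|_{(s)}$, then
\[
p\,r_s(\Omega)\le c_{\lceil ps\rceil,p}(X_\Omega)\le(p+n)\,r_s(\Omega).
\]
\end{enumerate}
\end{Thm}

Without the condition $\nu_i\le p$, the formula in (1) is the rational formula of \cite[Theorem 1.14]{GH}. This extra condition produces the Ky Fan norms.

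\begin{RMK}
The proofs of Theorems \ref{thm:main} and \ref{thm:cap} use finite-dimensional min--max and the Brouwer degree. Several ingredients have precedents. Invariance through a spectrum of measure zero follows Ekeland and Hofer. Finite cyclic symmetry was used for contact non-squeezing in \cite{Ch,FSZ}. Functionals of the time-averaged moment map appear in \cite{Fr}. Our lower bound is a Borsuk--Ulam argument with fixed points in the spirit of \cite{FHR}, combined with a damping of Fourier modes similar to that in \cite{De}.
\end{RMK}

\subsection{Relation to other capacities}
For the Floer-theoretic capacities we prove the following. The capacity of an unbounded concave domain means the supremum over its bounded concave subdomains.

\begin{Thm}[Section \ref{sec:GH}]\label{thm:GH}
For every concave $X_\Omega\subset\bC^n$, every prime $p$ and every $k\ge1$,
\[
\max_{\nu\in\Pi_{k,p}\cap\bZ^n}[\nu]\ \le\ c_k^{GH}(X_\Omega;\bF_p)\ \le\ \max_{\nu\in\Pi_{k,p}}[\nu].
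\]
The first inequality is an equality if $n=2$ or if $X_\Omega=N(a)$.
\end{Thm}

It follows that \eqref{eq:trunc} fails even for convex bodies in $\bC^2$; see Example \ref{eg:convex}.

\begin{RMK}
For $n\ge3$ two questions remain. We do not prove that the first inequality of Theorem \ref{thm:GH} is always an equality. We also do not know whether Corollary \ref{cor:ell} holds without its hypothesis on $a$ or $b$.
\end{RMK}

\subsection{Convention}
For $\zeta\in\bR^n_{\ge0}$ we write $|\zeta|=\sum_i\zeta_i$. Inequalities between vectors are coordinatewise. Interiors and boundaries of moment regions are taken in $\bR^n_{\ge0}$. The imaginary unit is $\bi$. The generator of $C_p$ acts on $\bC^k$ by $\eta=e^{2\pi\bi/p}$.

\section{Equivariant symplectic capacities}\label{sec:cap}

Fix $k\ge1$ and a prime $p$, and put $\lambda=p+\frac12$.

\subsection{Min--max values}
Write the $i$-th component of a loop $z\in L^2(\bR/\bZ,\bC^n)$ as $\sum_{j\in\bZ}z_{ij}e^{2\pi\bi jt}$. Time shift by $1/p$ multiplies $z_{ij}$ by $\eta^j$. Define
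\[
\bar\mu(z)=\int_0^1\mu(z(t))\,dt=\Big(\pi\sum_j|z_{ij}|^2\Big)_{i},\qquad
\cA(z)=\pi\sum_{i,j}j|z_{ij}|^2,\qquad Q=\cA-\lambda|\bar\mu| .
\]
The symplectic area $\cA$ is continuous on $H^{1/2}$. We have $\nabla Q=2\pi(D-\lambda)$, where $D$ multiplies $z_{ij}$ by $j$. All gradients are $L^2$-gradients.

\begin{Def}
A \emph{potential} is a function $P=\lambda|\bar\mu|+B\ge0$ on $L^2$, where $B$ is $C^1$, invariant under time shift and smooth on finite-dimensional spaces of trigonometric polynomials, and both $B$ and $\nabla B$ are bounded. Set
\[
\Phi_P=\cA-P=Q-B .
\]
Let $\Spec(P)$ be the set of values of $\Phi_P$ at its critical points, that is, at the solutions $z\in H^1$ of $2\pi(D-\lambda)z=\nabla B(z)$.
\end{Def}

For $m\ge p$, let $E_m$ be spanned by the modes $|j|\le m$, and let $V_m\subset E_m$ be spanned by the modes $-m\le j\le0$. Note that $\Phi_P\le0$ on $V_m$. Let $\cF_m$ be the set of continuous $C_p$-equivariant maps $f:V_m\times\bC^k\to E_m$ such that
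\[
f(x,0)=x,\qquad Q(f(x,\xi))\to-\infty\quad\text{as }(x,\xi)\to\infty .
\]
Since $B$ is bounded, we may replace $Q$ by $\Phi_P$ in the last condition. Put
\[
\gamma_m(P)=\inf_{f\in\cF_m}\max\{0,\ \sup\Phi_P\circ f\},\qquad
\gamma(P)=\limsup_{m\to\infty}\gamma_m(P).
\]
The map $(x,\xi)\mapsto x+(\|\xi\|e^{2\pi\bi pt},0,\dots,0)$ lies in $\cF_m$, and $Q\le0$ on its image. So $\gamma(P)\le\sup|B|$. Directly from the definition,
\begin{equation}\label{eq:mono}
P\le P'\ \Longrightarrow\ \gamma(P)\ge\gamma(P'),\qquad\qquad
|\gamma(P)-\gamma(P')|\le\sup|P-P'| .
\end{equation}

\begin{Lemma}\label{lem:spec}
We have $\gamma(P)\in\{0\}\cup\Spec(P)$. Consequently, $\gamma$ is constant along any path of potentials that is continuous in the uniform norm and whose spectra lie in a fixed set of measure zero.
\end{Lemma}

\begin{proof}
Let $\Phi=\Phi_P|_{E_m}$. Since $\nabla B$ is bounded and $\lambda\notin\bZ$, the gradient $\nabla\Phi$ is proper and has linear growth.

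Suppose that $\gamma_m>0$ is a regular value of $\Phi$. Then $\|\nabla\Phi\|$ is bounded away from zero on $\{|\Phi-\gamma_m|\le\epsilon\}$ for some $0<\epsilon<\gamma_m/2$. Choose a smooth $\theta\ge0$ that vanishes on $(-\infty,0]$ and equals $1$ on $[\gamma_m/2,\infty)$. The flow of $-\theta(\Phi)\nabla\Phi$ is complete and equivariant. It fixes $V_m$ and does not increase $\Phi$, so it preserves $\cF_m$. In finite time it carries $\{\Phi\le\gamma_m+\epsilon\}$ into $\{\Phi\le\gamma_m-\epsilon\}$, which contradicts the definition of $\gamma_m$.

Thus a positive $\gamma_m$ is attained at some $z^m\in E_m$ with
\[
2\pi(D-\lambda)z^m=\operatorname{pr}_{E_m}\nabla B(z^m).
\]
The right side is bounded in $L^2$, so the $z^m$ are bounded in $H^1$. If $\gamma(P)>0$, pass to a subsequence with $\gamma_m\to\gamma(P)$ along which $z^m$ converges weakly in $H^1$ and strongly in $H^{1/2}$. The limit is a critical point with value $\gamma(P)$.

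The second assertion follows from the first and \eqref{eq:mono}.
\end{proof}

\subsection{Symplectic capacities from min--max}
Call a smooth $H:\bC^n\to[0,\infty)$ \emph{admissible} if $H-\lambda|\mu|$ is constant outside a compact set. Then $P_H(z)=\int_0^1H(z(t))\,dt$ is a potential. The critical points of $\Phi_{P_H}$ are the $1$-periodic solutions of $\dot z=\bi\nabla H(z)$.

\begin{Lemma}\label{lem:sard}
The set $\Spec(P_H)$ has measure zero.
\end{Lemma}

\begin{proof}
This is standard. Let $\psi_t$ be the flow of $H$ and let $\alpha_z=\frac12\omega(z,\cdot)$. The smooth function
\[
F(z)=\int_0^1\big(\alpha(\bi\nabla H)-H\big)(\psi_tz)\,dt+\tfrac12\omega(\psi_1z,z)
\]
on $\bC^n$ satisfies $dF_z(u)=\frac12\omega(\psi_1z-z,\ d\psi_1(u)+u)$. So the action of each $1$-periodic orbit is a critical value of $F$. Now apply Sard's theorem.
\end{proof}

\begin{Def}
For a compact set $Z\subset\bC^n$, let $c_{k,p}(Z)$ be the infimum of $\gamma(P_H)$ over admissible $H$ that vanish near $Z$. For any $X\subset\bC^n$, let $c_{k,p}(X)$ be the supremum of $c_{k,p}(Z)$ over compact $Z\subset X$.
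\end{Def}

\begin{Prop}\label{prop:inv}
The function $c_{k,p}$ is monotone under inclusion, invariant under compactly supported Hamiltonian diffeomorphisms, and satisfies $c_{k,p}(rX)=r^2c_{k,p}(X)$ for $r>0$. If an open star-shaped set $X$ embeds symplectically into $X'$, then $c_{k,p}(X)\le c_{k,p}(X')$.
\end{Prop}

\begin{proof}
Monotonicity is clear. For the scaling, replace $H$ by $r^2H(\cdot/r)$ and $f$ by $(x,\xi)\mapsto rf(x/r,\xi)$.

Let $\varphi_\tau$ be a compactly supported Hamiltonian isotopy. The functions $H\circ\varphi_\tau$ are admissible, depend continuously on $\tau$ in the uniform norm, and have the same spectrum. Lemmas \ref{lem:spec} and \ref{lem:sard} give the invariance.

By the extension after restriction principle \cite{EH1}, a symplectic embedding of an open star-shaped set agrees on each compact subset with a compactly supported Hamiltonian diffeomorphism. This gives the last assertion.
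\end{proof}

\section{Capacities of toric domains}

\subsection{Averaging the moment map}
Call a smooth $h:\bR^n_{\ge0}\to[0,\infty)$ admissible if $h(\zeta)-\lambda|\zeta|$ is constant outside a compact set. Then $h\circ\mu$ is an admissible Hamiltonian. The nonlocal function $h\circ\bar\mu$ is also a potential, and it depends only on the numbers $|z_{ij}|$.

\begin{Lemma}\label{lem:av}
For admissible $h$, we have $\gamma(P_{h\circ\mu})=\gamma(h\circ\bar\mu)$.
\end{Lemma}

\begin{proof}
Put $P_\tau=(1-\tau)P_{h\circ\mu}+\tau\,h\circ\bar\mu$ for $\tau\in[0,1]$. A critical point of $\Phi_{P_\tau}$ solves
\[
\dot z_i=2\pi\bi\Big((1-\tau)\,\partial_ih(\mu(z(t)))+\tau\,\partial_ih(\bar\mu(z))\Big)z_i .
\]
The bracket is real, so $|z_i|$ is constant and $\mu(z(t))=\bar\mu(z)$ for all $t$. Hence the critical points and their values do not depend on $\tau$. Apply Lemmas \ref{lem:spec} and \ref{lem:sard}.
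\end{proof}

\subsection{A lower bound}
We use the classical congruence for equivariant degrees; see \cite{IV}. Let $W$ be a finite-dimensional orthogonal representation of $C_p$, and let $O\subset W$ be bounded, open and invariant. If $G:\overline O\to W$ is continuous, equivariant and nonzero on $\partial O$, then
\begin{equation}\label{eq:deg}
\deg(G,O,0)\equiv\deg\big(G|_{W^{C_p}},\,O\cap W^{C_p},\,0\big)\pmod p .
\end{equation}

\begin{Prop}\label{prop:low}
Let $\Delta\subset\bR^n_{\ge0}$ be compact with $0\in\Delta$, and let $T>0$. Suppose that $v:\bR^n_{\ge0}\to[0,p]^n$ is continuous and satisfies
\begin{enumerate}
\item $\langle v(\zeta),\zeta\rangle\ge T$ for all $\zeta\in\partial\Delta$;
\item for each $\zeta$, at most $k-1$ pairs $(i,j)$ with $j\in\bZ$ satisfy $1\le j<v_i(\zeta)$.
\end{enumerate}
Then $c_{k,p}(\mu^{-1}(\Delta))\ge T$.
\end{Prop}

\begin{proof}
Let $H$ be admissible and zero near $\mu^{-1}(\Delta)$. Multiplying $\lambda|\zeta|+C$, with $C$ large, by a cutoff gives an admissible $h$ with $h|_\Delta=0$ and $h\circ\mu\ge H$. Put $\Phi=\cA-h\circ\bar\mu$. By \eqref{eq:mono} and Lemma \ref{lem:av}, it suffices to show that $\sup\Phi\circ f\ge T$ for each $f\in\cF_m$.

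For $1\le j<p$, choose $e_j\ge1$ with $je_j\equiv1\pmod p$. Let $L:\bC^{n(p-1)}\to\bC^{k-1}$ be a generic linear map, so that its kernel contains no nonzero vector with at most $k-1$ nonzero entries. Define
\[
\rho:E_m\to\bC^{k-1},\qquad
\rho(z)=L\Big(\big(\max\{v_i(\bar\mu(z))-j,\,0\}\;z_{ij}^{e_j}\big)_{1\le i\le n,\ 1\le j<p}\Big).
\]
This map is continuous and equivariant. Suppose that $\operatorname{pr}_{V_m}z=0$ and $\rho(z)=0$. By (2), the argument of $L$ vanishes. Since $v_i\le p$, we get $z_{ij}=0$ for all $j<v_i(\bar\mu(z))$. Therefore
\begin{equation}\label{eq:area}
\cA(z)\ge\langle v(\bar\mu(z)),\bar\mu(z)\rangle\ge0 .
\end{equation}

Assume now that $\Phi\circ f<T$. Let $W=V_m\times\bC^k$, and choose $R>0$ with $\Phi(f(w))<0$ for $\|w\|\ge R$. Put
\[
O=\{w\in W\mid \|w\|<R,\ \bar\mu(f(w))\in\operatorname{int}\Delta\},\qquad
G=(\operatorname{pr}_{V_m}f,\ \rho\circ f,\ 0):W\to W .
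\]
By (1), $0\notin\partial\Delta$, so $0\in O$.

Suppose that $G(w)=0$ with $w\in\overline O$. Then $h(\bar\mu(f(w)))=0$, so $\Phi(f(w))=\cA(f(w))$. By \eqref{eq:area} this value is nonnegative, and hence $\|w\|<R$. It is also less than $T$, so \eqref{eq:area} and (1) give $\bar\mu(f(w))\notin\partial\Delta$. Thus $w\in O$, and $G$ has no zero on $\partial O$.

The image of $G$ lies in a hyperplane, so $\deg(G,O,0)=0$. On the other hand, $W^{C_p}=V_m^{C_p}\times\{0\}$, and $G$ is the identity there. This contradicts \eqref{eq:deg}.
\end{proof}

\subsection{Concave toric domains}\label{sec:concave}
For the upper bound we need an equivariant family of loops of small area. The key point is that $C_p$ acts trivially on the mode $j=p$. This mode is therefore available over the whole parameter sphere, and no higher mode is ever needed.

\begin{Lemma}\label{lem:family}
Let $X_\Omega$ be concave, $\Lambda=\Pi_{k,p}\cap\bZ^n$ and $T=\max_{\nu\in\Lambda}[\nu]$. There is a continuous equivariant map $y$ from $S^{2k-1}\subset\bC^k$ to the span of the modes $1\le j\le p$ such that
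\[
\bar\mu(y(\xi))\in U,\qquad \cA(y(\xi))\le T\qquad\text{for all }\xi .
\]
\end{Lemma}

\begin{proof}
For $1\le i\le n$ and $1\le j<p$, choose generic linear forms $\ell_{ij}$ on $\bC^k$. At most $k-1$ of them vanish at any nonzero vector. Put
\[
\sigma_{ij}=\ell_{ij}^{\,j}\quad(1\le j<p),\qquad\sigma_{ip}=1 .
\]
Then $\sigma_{ij}(\eta\xi)=\eta^j\sigma_{ij}(\xi)$ for all $1\le j\le p$.

The invariant open sets $O_\nu=\{\xi\mid\sigma_{i\nu_i}(\xi)\ne0\text{ for all }i\}$, with $\nu\in\Lambda$, cover the sphere. Indeed, given $\xi$, let $\nu_i$ be the least $j$ with $\sigma_{ij}(\xi)\ne0$. Then $\nu_i\le p$ and $\sum_i(\nu_i-1)\le k-1$, so $\nu\in\Lambda$.

Choose an invariant partition of unity $\chi_\nu$ subordinate to this cover, and points $\zeta^\nu\in U$ with $\langle\nu,\zeta^\nu\rangle=[\nu]$. Define
\[
y_{ij}(\xi)=\Big(\frac1\pi\sum_{\nu\in\Lambda,\ \nu_i=j}\chi_\nu(\xi)\,\zeta_i^\nu\Big)^{1/2}\frac{\sigma_{ij}(\xi)}{|\sigma_{ij}(\xi)|}.
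\]
The first factor vanishes near the zeros of $\sigma_{ij}$, where we set $y_{ij}=0$. So $y$ is continuous and equivariant. Finally,
\[
\bar\mu(y)=\sum_\nu\chi_\nu\zeta^\nu,\qquad \cA(y)=\sum_\nu\chi_\nu\langle\nu,\zeta^\nu\rangle\le T,
\]
and the first sum lies in $U$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}\,(1)]
Let $\nu\in\Lambda$ and $0<T'<[\nu]$. The simplex $\Delta=\{\langle\nu,\zeta\rangle\le T'\}$ lies in $\Omega$. Proposition \ref{prop:low} with $v\equiv\nu$ gives $c_{k,p}(X_\Omega)\ge T'$. This proves the lower bound.

For the upper bound, let $Z\subset X_\Omega$ be compact. Choose an admissible $h$ that vanishes near $\mu(Z)$ and equals $\lambda|\zeta|$ on $U$. Put $\Phi=\cA-h\circ\bar\mu$. With $y$ and $T$ as in Lemma \ref{lem:family}, define
\[
f(x,r\xi)=x+r\,y(\xi),\qquad x\in V_m,\quad r\ge0,\quad \xi\in S^{2k-1}.
\]
The two summands have no mode in common, so
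\[
\bar\mu(f)=\bar\mu(x)+r^2\bar\mu(y),\qquad\cA(f)=\cA(x)+r^2\cA(y)\le r^2T .
\]
All modes of $f$ satisfy $j\le p$, so $Q(f)\le-\frac12|\bar\mu(f)|$. As $0\notin U$, it follows that $f\in\cF_m$.

If $r\le1$, then $\Phi(f)\le\cA(f)\le T$. If $r\ge1$, then $\bar\mu(f)\ge\bar\mu(y)$, so $\bar\mu(f)\in U$ and $\Phi(f)=Q(f)\le0$. Hence $\gamma(h\circ\bar\mu)\le T$, and Lemma \ref{lem:av} gives $c_{k,p}(Z)\le T$.
\end{proof}

\subsection{Monotone toric domains}\label{sec:monotone}

\begin{proof}[Proof of Theorem \ref{thm:cap}\,(2)]
Let $k=\lceil ps\rceil$ and $0<c<r_s(\Omega)$. The compact set $\Delta=\{\|\zeta\|_{(s)}\le c\}$ lies in $\Omega$. For $0<\epsilon<c/n$, let $w(\zeta)$ be the maximizer of $\langle w,\zeta\rangle-\epsilon\sum_iw_i^2$ on $W_s$. It is the nearest point of $W_s$ to $\zeta/(2\epsilon)$, so it depends continuously on $\zeta$. Moreover,
\[
\langle w(\zeta),\zeta\rangle\ge\|\zeta\|_{(s)}-n\epsilon .
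\]
Put $v=pw$. Since $|v|\le ps$, the number of pairs $(i,j)$ with $1\le j<v_i$ is less than $ps$, and hence at most $k-1$. Proposition \ref{prop:low} gives $c_{k,p}(X_\Omega)\ge p(c-n\epsilon)$. Letting $\epsilon\to0$ and $c\to r_s(\Omega)$ proves the lower bound.

Let $a\in U$. By monotonicity $X_\Omega\subset N(a)$, and $N(a)$ is concave with $[\nu]=\langle\nu,a\rangle$. Every $\nu\in\Pi_{k,p}$ satisfies $\nu_i\le p$ and $|\nu|\le ps+n\le(p+n)s$. So $\nu/(p+n)\in W_s$, and part (1) gives
\[
c_{k,p}(X_\Omega)\le c_{k,p}(N(a))\le(p+n)\|a\|_{(s)}.\qedhere
\]
\end{proof}

\section{Applications to symplectic embeddings}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only necessity needs proof. Let $K'\subset\bC^{n+d}$ be the domain $K_s(c)$ formed in dimension $n+d$. It is star-shaped and contained in $K_s(c)\times\bC^d$. The target is the monotone domain with moment region $\Omega\times\bR^d_{\ge0}$, and this region omits $(a,0)$ for each $a\in U$. Proposition \ref{prop:inv} and Theorem \ref{thm:cap}\,(2) give
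\[
pc\le c_{\lceil ps\rceil,p}(K')\le c_{\lceil ps\rceil,p}(X_\Omega\times\bC^d)\le(p+n+d)\|a\|_{(s)}
\]
for every prime $p$. Letting $p\to\infty$ gives $c\le\|a\|_{(s)}$ for all $a\in U$. This says that $K_s(c)\subset X_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
If $\sum_ia_i/b_i\ge1$, then $E(b)\subset N(a)$.

Conversely, put $w_i=b_1/b_i$ and $s=|w|$. Then $w\in W_s$, so $K_s(b_1)\subset E(b)$. Theorem \ref{thm:main} gives $b_1\le\|a\|_{(s)}$. If $a_2=\dots=a_n$, then $\|a\|_{(s)}=a_1+(s-1)a_2=\langle w,a\rangle$. If $b_1=\dots=b_{n-1}$, then $w=(1,\dots,1,w_n)$, and again $\|a\|_{(s)}=\langle w,a\rangle$. In both cases, dividing by $b_1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maj}]
The domain $K_j(\|a\|_{(j)})$ lies in $N(a)$, so it embeds into $N(a')$. Theorem \ref{thm:main} gives $\|a\|_{(j)}\le\|a'\|_{(j)}$.
\end{proof}

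\begin{eg}\label{eg:gap}
By Corollary \ref{cor:ell}, $E(2r,3r)$ embeds into $N(2,1)$ if and only if $r\le4/3$. A single capacity already detects this:
\[
c_{4,3}(E(2r,3r))=6r,\qquad c_{4,3}(N(2,1))=8 .
\]

The rational Gutt--Hutchings capacities of $N(2,1)$ are $2k+1$. Those of $E(2,3)$ are $2,3,4,6,\dots$, and the $k$-th is at most $\frac65(k+1)$. So they allow $r=3/2$.

The same is true of the ECH capacities. The target contains a ball of capacity $3$ together with arbitrarily many disjoint balls of any capacity less than $2$. So its $k$-th ECH capacity is at least $2k+1$, while that of $E(2,3)$ is at most $k+1$.
\end{eg}

\section{Comparison with the Gutt--Hutchings capacities}\label{sec:GH}

Write $g=c_k^{GH}(\,\cdot\,;\bF_p)$. We use the following known results.
\begin{enumerate}
\item[(G1)] On star-shaped domains, $g$ is conformal and monotone under symplectic embeddings. This is the argument of \cite{GH} with coefficients in $\bF_p$; see \cite[Sections 1--2]{De}.
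\item[(G2)] Ellipsoids satisfy \eqref{eq:trunc}, and $c_k^{GH}(E(b);\bQ)$ is the $k$-th smallest of the numbers $jb_i$ with $j\ge1$, counted with multiplicity \cite[Example 1.2]{CGG}, \cite[Section 2]{De}.
\item[(G3)] A bounded concave toric domain has Gromov width $[(1,\dots,1)]$ \cite{GH}, and its cylindrical capacity is the same \cite{CH}.
\end{enumerate}
A compact subset of a cylinder lies in an ellipsoid whose smallest axis is the area of the cylinder. So (G1)--(G3) give, for bounded concave $X_\Omega$,
\begin{equation}\label{eq:cyl}
g(X_\Omega)\le p\,[(1,\dots,1)] .
\end{equation}

\subsection{A deformation argument}
Let $\Gamma=\{\nu\in\bZ^n_{>0}\mid|\nu|\le k+n-1\}$.

\begin{Lemma}\label{lem:GHspec}
If $X_\Omega$ is bounded and concave, then $g(X_\Omega)=[\nu]$ for some $\nu\in\Gamma$.
\end{Lemma}

\begin{proof}
Fix bounds on the action and the index. The proof of \cite[Theorem 1.14]{GH} approximates $X_\Omega$ arbitrarily well by nondegenerate star-shaped domains $X'$ with the following property. Each closed Reeb orbit within these bounds has action close to $[\nu]$ and Conley--Zehnder index at least $2|\nu|-n+1$, for some $\nu\in\bZ^n_{>0}$. This is a statement about the Reeb flow and does not involve coefficients.

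Over any field, an orbit contributes generators to the equivariant Floer complex only in degrees at least its index. The number $g(X')$ is the first action at which a certain class of degree $2k+n-1$ appears. So it is the action of an orbit of index at most $2k+n-1$, and the corresponding $\nu$ lies in $\Gamma$. Since $\Gamma$ is finite, we may pass to the limit using (G1).
\end{proof}

\begin{Prop}\label{prop:sep}
Let $X_\Omega$ be bounded and concave, and let $T>0$ differ from all $[\nu]$ with $\nu\in\Gamma$. Put $S=\{\nu\in\Gamma\mid[\nu]>T\}$. If the convex hull of $S$ is disjoint from $(-\infty,p]^n$, then $g(X_\Omega)<T$.
\end{Prop}

\begin{proof}
If $S$ is empty, apply Lemma \ref{lem:GHspec}. Otherwise, strict separation gives a nonzero $a\in\bR^n_{\ge0}$ with $\langle a,\nu\rangle>p|a|$ on $S$. After perturbing and rescaling $a$, we may assume that all $a_i>0$ and
\[
p|a|<T<\min_{\nu\in S}\langle a,\nu\rangle .
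\]
Let $U_1$ be the closed convex hull of $U\cup(a+\bR^n_{\ge0})$, and put $U_\tau=(1-\tau)U+\tau U_1$. These sets define bounded concave domains $X_\tau$, $\tau\in[0,1]$, with
\[
[\nu]_\tau=(1-\tau)[\nu]+\tau\min\{[\nu],\langle a,\nu\rangle\}.
\]
For small $\delta>0$ we have $a/\delta\in U$, so $\delta[\nu]\le[\nu]_1\le[\nu]$ for all $\nu\in\bR^n_{\ge0}$. Hence $X_{\tau'}$ lies between two dilates of $X_\tau$ whose factors tend to $1$ as $\tau'\to\tau$. By (G1), $g(X_\tau)$ is continuous in $\tau$.

We have $[\nu]_\tau>T$ on $S$ and $[\nu]_\tau<T$ on $\Gamma\setminus S$. So $g(X_\tau)\ne T$ for all $\tau$, by Lemma \ref{lem:GHspec}. By \eqref{eq:cyl}, $g(X_1)\le p|a|<T$. Therefore $g(X_0)<T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GH}}
Replacing $U$ by the closed convex hull of $U\cup\{|\zeta|\ge R\}$ changes $[\nu]$ to $\min\{[\nu],R\min_i\nu_i\}$. For large $R$ this does not affect the values on $\Pi_{k,p}$. So we may assume that $X_\Omega$ is bounded.

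Let $\nu\in\Pi_{k,p}\cap\bZ^n$ and $T=[\nu]$. Then $X_\Omega$ contains $E(T/\nu_1,\dots,T/\nu_n)$. Exactly $|\nu|-n\le k-1$ multiples of its axes are less than $T$, and each axis is at least $T/p$. So (G1) and (G2) give $g(X_\Omega)\ge T$.

Next let $T>\max_{\Pi_{k,p}}[\,\cdot\,]$ be generic. The function $[\,\cdot\,]$ is concave, so every point $\nu$ of the convex hull of $S$ satisfies $[\nu]>T$, as well as $\nu_i\ge1$ and $|\nu|\le k+n-1$. Such a point cannot lie in $(-\infty,p]^n$. Proposition \ref{prop:sep} gives the upper bound.

For $N(a)$ the function $[\,\cdot\,]$ is linear. As $\Pi_{k,p}$ has integer vertices, the two bounds agree.

Finally let $n=2$. If $k+1\ge2p$, both bounds equal $[(p,p)]$. Otherwise, let $T$ be generic and larger than the maximum over $\Pi_{k,p}\cap\bZ^2$. Then each point of $S$ has a coordinate greater than $p$. Suppose that $\nu,\nu'\in S$ with $\nu_1>p$ and $\nu_2'>p$. Increasing these two coordinates, we may assume that $|\nu|=|\nu'|=k+1$. The segment from $\nu$ to $\nu'$ then contains $(p,k+1-p)\in\Pi_{k,p}\cap\bZ^2$. By concavity its value exceeds $T$, a contradiction. So $S$ lies in one of the half-planes $\{\nu_i>p\}$, and Proposition \ref{prop:sep} gives $g(X_\Omega)<T$. \qed

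\begin{eg}\label{eg:convex}
Let $\Omega=\{\sqrt{\zeta_1}+\sqrt{\zeta_2/12}<1\}$. Then $X=X_\Omega$ is a concave toric domain. It is also a convex subset of $\bC^2$, namely the $\ell^1$-sum of two disks. Here $[\nu]=\big(\frac1{\nu_1}+\frac1{12\nu_2}\big)^{-1}$, so
\[
c_1^{GH}(X;\bQ)=\tfrac{12}{13},\qquad c_4^{GH}(X;\bQ)=[(4,1)]=3,\qquad c_4^{GH}(X;\bF_3)=[(3,2)]=\tfrac83 .
\]
Since $\frac83<\min\{3,\frac{36}{13}\}$, the identity \eqref{eq:trunc} fails for $X$.
\end{eg}

\begin{thebibliography}{CCFHR}

\bibitem[Ch]{Ch} S.-F. Chiu, \emph{Non-squeezing property of contact balls}, Duke Math. J. 166 (2017), 605--655.

\bibitem[CCFHR]{CCFHR} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. 7 (2014), 1054--1076.

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018), 213--295.

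\bibitem[CGG]{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, preprint on filtered symplectic homology (2026). Statements and numbering are quoted from \cite[Section 1]{De}.

\bibitem[CH]{CH} D. Cristofaro-Gardiner and R. Hind, \emph{On the agreement of symplectic capacities in high dimension}, arXiv:2307.12125.

\bibitem[De]{De} A. Deutsch, \emph{Torsion phenomena in symplectic capacities via Clarke duality}, arXiv:2611.20238.

\bibitem[EH1]{EH1} I. Ekeland and H. Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. 200 (1989), 355--378.

\bibitem[EH2]{EH2} I. Ekeland and H. Hofer, \emph{Symplectic topology and Hamiltonian dynamics II}, Math. Z. 203 (1990), 553--567.

\bibitem[FHR]{FHR} E. Fadell, S. Husseini and P. H. Rabinowitz, \emph{Borsuk--Ulam theorems for arbitrary $S^1$ actions and applications}, Trans. Amer. Math. Soc. 274 (1982), 345--360.

\bibitem[FSZ]{FSZ} M. Fraser, S. Sandon and B. Zhang, \emph{Contact non-squeezing at large scale via generating functions}, J. Fixed Point Theory Appl. 27 (2025).

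\bibitem[Fr]{Fr} U. Frauenfelder, \emph{Vortices on the cylinder}, Int. Math. Res. Not. (2006).

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[GH]{GH} J. Gutt and M. Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018), 3537--3600.

\bibitem[GHR]{GHR} J. Gutt, M. Hutchings and V. G. B. Ramos, \emph{Examples around the strong Viterbo conjecture}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem[GPR]{GPR} J. Gutt, M. Pereira and V. G. B. Ramos, \emph{Cube normalized symplectic capacities}, arXiv:2208.13666.

\bibitem[Hu]{Hu} M. Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011), 231--266.

\bibitem[IV]{IV} J. Ize and A. Vignoli, \emph{Equivariant Degree Theory}, de Gruyter, 2003.

\end{thebibliography}

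\end{document}
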